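\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lp}{{\mathcal L}_\varphi}
\newcommand{\Wo}{\mathring W_1^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Blow-up Criterion for Differential Inequalities with $\varphi$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear inequalities, $\varphi$-Laplacian, Keller--Osserman condition, Unbounded domains}

\begin{document}

\begin{abstract}
We consider non-negative solutions of $\Lp u \ge F(x,u)$ that vanish on the boundary of an unbounded open set $\Omega \subset \R^n$, where $\Lp$ is the $\varphi$-Laplacian. For an arbitrary increasing bijection $\varphi$, we show that every non-trivial solution produces a global solution of the first-order inequality
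$$
\varphi\Big(\frac{w'}{\eps}\Big)\Big(\frac1r+\frac{w'}{w}\Big)\ge \eps q(r,w),
$$
where $q$ is a radial bound for $F$. Under power-type bounds on $\varphi$ and a restriction on the dimension, we prove the converse up to a constant factor in $F$. This gives a necessary and sufficient blow-up condition. We also derive integral conditions which strictly extend two theorems of Kon'kov. They are necessary and sufficient for a class of operators that includes sums of two $p$-Laplacians and the exponential operator.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega$ is a non-empty unbounded open set in $\R^n$, $n\ge2$. Our subject is the inequality
\begin{equation}\label{ineq}
\Lp u\ge F(x,u)\quad\mbox{in }\Omega
\end{equation}
together with the boundary condition
\begin{equation}\label{bc}
u|_{\partial\Omega}=0 .
\end{equation}
Here $F:\Omega\times[0,\infty)\to[0,\infty)$, the function $\varphi$ is an increasing bijection of $[0,\infty)$ onto itself, and
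$$
\Lp u=\operatorname{div}A(\nabla u),\qquad A(\xi)=\frac{\varphi(|\xi|)}{|\xi|}\,\xi,\qquad A(0)=0 .
$$
The Cauchy--Schwarz inequality shows that
\begin{equation}\label{mon}
(A(\xi)-A(\zeta))(\xi-\zeta)>0\quad\mbox{for }\xi\ne\zeta .
\end{equation}
We put $\Phi(s)=s\varphi(s)$ and $B_r=\{x:|x|<r\}$. For spaces of functions on $\Omega$, the subscript $loc$ means membership in the corresponding space on each set $\Omega\cap B_r$.

The absence of non-trivial solutions, or blow-up, has been studied since the work of Keller~\cite{Keller} and Osserman~\cite{Osserman}. For $F$ independent of $x$, Naito and Usami~\cite{NU1} extended the Keller--Osserman criterion to the $\varphi$-Laplacian. For weighted inequalities with operators of $p$-Laplace type, exact integral conditions can be found in~\cite{NU2,K07,K15}. Weighted problems for more general operators are treated in~\cite{BMPR,FPR,MRS,SZS} under various structural assumptions.

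The result closest to ours is due to Kon'kov~\cite{K22}. He assumes that $F(x,t)\ge f(r)g(t)$ for $r/\sigma<|x|<\sigma r$ and that both $g$ and $\varphi^{-1}$ are \emph{almost semi-multiplicative}. A function $h$ has this property if $h(t_1t_2)\le Kh(t_1)h(t_2)$ for some constant $K$ and all $t_1,t_2>0$. Let $\eta(t)=t/\varphi^{-1}(1/t)$. Theorem~2.1 of~\cite{K22} asserts blow-up if $\eta$ is convex and
\begin{gather}
\int_1^\infty\eta^{-1}\Big(\frac{t}{\varphi^{-1}(g(t))}\Big)\frac{dt}{t}<\infty,\label{K1}\\
\int^\infty\eta\Big(\frac{r}{\eta^{-1}(\varphi^{-1}(1/f(r)))}\Big)\frac{dr}{r}=\infty .\label{K2}
\end{gather}
In Theorem~2.2 of~\cite{K22}, convexity is replaced by a further condition on $g$, and~\eqref{K2} is replaced by a condition which implies
\begin{equation}\label{K3}
\int^\infty\frac{\eta(r)\,dr}{r\varphi^{-1}(1/f(r))}=\infty .
\end{equation}

These conditions are sufficient, but in general they are not necessary, and semi-multiplicativity excludes such operators as $\Delta_p+\Delta_m$ with $p \ne m$. We replace them by a condition that needs no structural assumption on $\varphi$ and no product form of $F$, and that allows $F$ to vanish on most of each annulus. Our main point is that this condition is also necessary, up to a constant factor in $F$, under the hypotheses of Corollary~\ref{c1}. Neither the constant factor nor the restriction on the dimension made there can be removed; see Example~\ref{e1} and Remark~\ref{dim}.

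We use the notion of weak solution from~\cite{K22}. A \emph{solution} of~\eqref{ineq}, \eqref{bc} is a non-negative function $u\in W^1_{1,loc}(\Omega)\cap L_{\infty,loc}(\Omega)$ with the following three properties. First, $F(x,u)$ and $\Phi(|\nabla u|)$ lie in $L_{1,loc}(\Omega)$. Second, $\gamma u\in\Wo(\Omega)$ for each $\gamma\in C_0^\infty(\R^n)$. Third,
$$
-\int_\Omega A(\nabla u)\nabla\psi\,dx\ge\int_\Omega F(x,u)\psi\,dx
$$
whenever $\psi\in\Wo(\Omega)\cap L_\infty(\Omega)$ is non-negative, has bounded support, and satisfies $\varphi(|\nabla u|)|\nabla\psi|\in L_1(\Omega)$. A solution is \emph{trivial} if it vanishes almost everywhere. We write $M(r)=\esssup_{\Omega\cap B_r}u$.

Fix $r_0\ge1$ and $\sigma>1$, and put $r_j=\sigma^jr_0$ and $I_j=[r_j,r_{j+1})$ for $j\ge0$. Let $q:[r_0,\infty)\times(0,\infty)\to[0,\infty)$ be any function. Our lower bound on $F$ is the following: there are $\theta>1$, $\delta\in(0,1]$, and measurable sets $E_j\subset I_j$ with $\mes E_j\ge\delta\mes I_j$ such that, for all $j$,
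\begin{equation}\label{low}
F(x,\tau)\ge q(r,t)\quad\mbox{if }x\in\Omega,\ |x|\in E_j,\ r\in I_j,\ 0<t\le\tau\le\theta t .
\end{equation}
The letter $f$ always denotes a non-negative function in $L_{\infty,loc}([r_0,\infty))$. The letter $g$ denotes a positive measurable function on $(0,\infty)$ which is bounded and bounded away from zero on compact sets.

\begin{remark}\label{r1}
An almost semi-multiplicative $g$ satisfies $g(\tau)\ge cg(t)$ for $t\le\tau\le2t$, with a constant $c>0$. So the assumptions of~\cite{K22} imply~\eqref{low} with $q=cf(r)g(t)$, $\theta=2$, and $E_j=(r_j,r_{j+1})$. The integrands in~\eqref{K2}, \eqref{K3}, and in~\eqref{fnew} below are taken to be zero where $f=0$.
\end{remark}

\section{Main results}

For $0<\eps\le1$, consider the first-order inequality
\begin{equation}\label{ode}
\varphi\Big(\frac{w'}{\eps}\Big)\Big(\frac1r+\frac{w'}{w}\Big)\ge\eps q(r,w).
\end{equation}
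By a \emph{global solution} of~\eqref{ode} we mean a positive non-decreasing function on some ray $[R,\infty)$ which satisfies~\eqref{ode} almost everywhere. Continuity is not required. The inequality becomes weaker as $\eps$ decreases.

\begin{theorem}\label{t1}
Let~\eqref{low} hold. There is $\eps\in(0,1]$, depending only on $n$, $\sigma$, $\theta$, and $\delta$, with the following property. For every non-trivial solution $u$ of~\eqref{ineq}, \eqref{bc}, inequality~\eqref{ode} has a global solution $w$ such that $w(r_j)=\theta^{-1/2}M(r_j)$ for all large $j$. In particular, if~\eqref{ode} has no global solution, then every solution of~\eqref{ineq}, \eqref{bc} is trivial.
\end{theorem}

The converse uses two conditions on $\varphi$, in which $K>1$ and $1<p<n$ are constants:
\begin{gather}
\varphi^{-1}(2s)\le K\varphi^{-1}(s),\qquad s>0,\label{dbl}\\
\varphi(s)\le K\tau^{p-1}\varphi(s/\tau),\qquad s>0,\ \tau\ge1 .\label{ind}
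\end{gather}
It also uses an upper bound on $F$:
\begin{equation}\label{up}
\begin{gathered}
\R^n\setminus\Omega\mbox{ is bounded},\quad F\mbox{ is Borel},\quad F(x,0)=0,\\
q(r,t)\mbox{ is non-decreasing in }t,\\
F(x,t)\le q(r,t)\quad\mbox{if }x\in\Omega,\ |x|\in I_j,\ r\in I_j,\ t>0,\ j\ge0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{t2}
Let~\eqref{dbl}--\eqref{up} hold, and let~\eqref{ode} have a global solution $w$ for some $\eps \in (0,1]$. Then, for all sufficiently small $\mu>0$, the problem
\begin{equation}\label{mu}
\Lp u\ge\mu F(x,u)\quad\mbox{in }\Omega,\qquad u|_{\partial\Omega}=0
\end{equation}
has a non-trivial solution such that $u(x)\le w(|x|)$ for large $|x|$.
\end{theorem}

Theorem~\ref{t1}, applied to $\mu F$, and Theorem~\ref{t2} together give the criterion.

\begin{corollary}\label{c1}
Let~\eqref{dbl}--\eqref{up} hold, and let~\eqref{low} hold with $cq$ in place of $q$ for some $c>0$. Then the following statements are equivalent:
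\begin{itemize}
\item[(i)] for every $\mu>0$, all solutions of~\eqref{mu} are trivial;
\item[(ii)] for every $\eps\in(0,1]$, inequality~\eqref{ode} has no global solution.
\end{itemize}
\end{corollary}

No relation between the values of $q$ on different intervals $I_j$ is assumed here. We now turn to integral conditions.

\begin{theorem}\label{t3}
Let~\eqref{dbl} hold, and let~\eqref{low} hold with $q=f(r)g(t)$. Suppose that $\varphi_1$ and $\varphi_2$ are increasing bijections of $[0,\infty)$ onto itself such that
\begin{equation}\label{split}
\varphi(s_1s_2)\le K\varphi_1(s_1)\varphi_2(s_2)\quad\mbox{for }0<s_1\le1\le s_2,
\end{equation}
and put $\Phi_2(s)=s\varphi_2(s)$. If
\begin{equation}\label{two}
\int_1^\infty\frac{dt}{\Phi_2^{-1}(tg(t))}<\infty
\quad\mbox{and}\quad
\int_{r_0}^\infty\varphi_1^{-1}(rf(r))\,dr=\infty,
\end{equation}
then every solution of~\eqref{ineq}, \eqref{bc} is trivial.
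\end{theorem}

\begin{corollary}\label{c2}
Let $\varphi^{-1}$ be almost semi-multiplicative, and let~\eqref{low} hold with $q=f(r)g(t)$. If
\begin{equation}\label{KO}
\int_1^\infty\frac{dt}{\Phi^{-1}(tg(t))}<\infty
\end{equation}
and
\begin{equation}\label{fnew}
\int_{r_0}^\infty\frac{dr}{\varphi^{-1}\big(1/(rf(r))\big)}=\infty,
\end{equation}
then every solution of~\eqref{ineq}, \eqref{bc} is trivial.
\end{corollary}

\begin{theorem}\label{t4}
Let~\eqref{dbl} hold, let~\eqref{ind} hold for $0<s\le1$, and let~\eqref{up} hold with $q=f(r)g(t)$, where $g$ is non-decreasing. If every solution of~\eqref{ineq}, \eqref{bc} is trivial, then~\eqref{KO} holds and
\begin{equation}\label{W}
\int_{r_0}^\infty\varphi^{-1}(rf(r))\,dr=\infty .
\end{equation}
Suppose in addition that~\eqref{low} holds with $q=cf(r)g(t)$ for some $c>0$, and that
\begin{equation}\label{sub}
\varphi(s_1s_2)\le K\varphi(s_1)\varphi(s_2)\quad\mbox{for }0<s_1\le1\le s_2 .
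\end{equation}
Then every solution of~\eqref{ineq}, \eqref{bc} is trivial if and only if~\eqref{KO} and~\eqref{W} hold.
\end{theorem}

\begin{remark}
Under the assumptions of~\cite{K22}, condition~\eqref{K1} implies~\eqref{KO}, and each of~\eqref{K2} and~\eqref{K3} implies~\eqref{fnew}; see Lemma~\ref{l5}. Also, \eqref{KO} is unchanged when $g$ is multiplied by a positive constant, since $\Phi^{-1}(cy)\ge c\Phi^{-1}(y)$ for $0<c\le1$. By Remark~\ref{r1}, Corollary~\ref{c2} therefore contains both theorems of~\cite{K22}. For the $p$-Laplacian, conditions~\eqref{two} with $\varphi_1=\varphi_2=\varphi$ are those of~\cite[Theorem~2.1]{K15} in the absence of gradient terms.
\end{remark}

The proofs occupy Section~\ref{proofs}. In the examples, $\Omega=\R^n$ and $V$ is a non-negative locally bounded Borel function. The sign $\sim$ means that the ratio of the two sides stays between positive constants. Unless stated otherwise, it refers to large $|x|$.

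\begin{example}\label{e1}
Let $1<m<p<n$ and $\varphi(s)=\min\{s^{p-1},s^{m-1}\}$. Consider
$$
\Lp u\ge V(x)u^\lambda,\qquad V(x)\sim|x|^{-l},\qquad\lambda>0 .
$$
Here $\varphi^{-1}$ is almost semi-multiplicative. The integral conditions of~\cite{K22} require $\lambda>m-1$ and $l\le p(m-1)/(p-1)$. The last number is less than $m$, while Corollary~\ref{c2} allows $l\le m$. Theorem~\ref{t3}, with $\varphi_1(s)=\varphi_2(s)=s^{\max\{m,l\}-1}$, gives blow-up in the still larger range
\begin{equation}\label{range}
l\le p,\qquad\lambda>\max\{m,l\}-1 .
\end{equation}
The same is true for $V=|x|^{-l}\max\{\sin|x|,0\}$ near infinity, although the infimum of this weight over each large annulus $r/\sigma<|x|<\sigma r$ is zero.

The range~\eqref{range} is exact. For small $\eps$, a global solution of~\eqref{ode} is given by $w=2-r^{-a}$ with small $a>0$ if $l>p$, by $w=r$ if $\lambda\le l-1$, and by $w=\exp(r^a)$ with large $a$ if $\lambda\le m-1$. In each case, Theorem~\ref{t2} yields a non-trivial solution after $V$ is multiplied by a small constant. Taking $m-1<\lambda\le l-1\le p-1$, we see that~\eqref{KO} and~\eqref{W} alone do not imply blow-up.

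When $m<l\le p$ and $\lambda=l-1$, the size of the constant matters. Take $q=\mu r^{-l}t^\lambda$, with $\eps$ fixed and $\mu$ large, and suppose that~\eqref{ode} has a global solution. Since $\varphi(s)\le s^\lambda$, we must have $w'>2w/r$ almost everywhere, so $w\ge cr^2$. Since $\varphi(s)\le s^{m-1}$, it follows that $(w')^m\ge c(w/r)^l$. Integration over $(r,2r)$ gives $w(r)\le Cr$, a contradiction. By Theorem~\ref{t1}, blow-up occurs for large multiples of $V$, although it fails for small ones.
\end{example}

\begin{example}
Let $g$ be non-decreasing with $g(0)=0$. Let $V(x)\sim f(|x|)$, where $f$ takes an arbitrary non-negative constant value on each $I_j$. The function $\varphi(s)=s^{p-1}+s^{m-1}$, where $1<p<m$ and $p<n$, satisfies all hypotheses of Theorem~\ref{t4}. Hence $\Delta_pu+\Delta_mu\ge V(x)g(u)$ has no non-trivial solution if and only if
$$
\int^\infty(tg(t))^{-1/m}\,dt<\infty\quad\mbox{and}\quad\int^\infty(rf(r))^{1/(p-1)}\,dr=\infty .
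$$
For $n\ge3$, the theorem also applies to $\varphi(s)=se^{s^2}$. The criterion for $\operatorname{div}(e^{|\nabla u|^2}\nabla u)\ge V(x)g(u)$ is
$$
\int^\infty\frac{dt}{\sqrt{\ln(tg(t))}}<\infty\quad\mbox{and}\quad\int^\infty rf(r)\,dr=\infty .
$$
In both cases $\varphi^{-1}(T)\varphi^{-1}(1/T)\to0$ as $T\to\infty$, so the theorems of~\cite{K22} do not apply.
\end{example}

\begin{example}
As in~\cite[Example~2]{K22}, let $\varphi(s)\sim s^{p-1}\ln^\nu s$ as $s\to\infty$ and $\varphi(s)\sim s^{p-1}\ln^{-\nu}(1/s)$ as $s\to0$. We take $1<p<n$ and $\nu<-p$, and consider
$$
\Lp u\ge V(x)u^{p-1},\qquad V(x)\sim|x|^{-l}.
$$
For each small $a>0$, condition~\eqref{split} holds with $\varphi_1(s)=s^{p-1-a}$ and $\varphi_2=\varphi$, and~\eqref{ind} holds with $p+a$ in place of $p$. Conditions~\eqref{dbl} and~\eqref{KO} hold as well. So Theorem~\ref{t3} gives blow-up for $l<p$. If $l\ge p$, then $\varphi^{-1}(r^{1-l})\le Cr^{-1}\ln^{\nu/(p-1)}r$ for large $r$. Hence~\eqref{W} fails, and Theorem~\ref{t4} provides a non-trivial solution.

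The endpoint $l=p$ is included in the blow-up range in~\cite[Example~2]{K22}, and for $p<n$ it should be excluded. The theorems of~\cite{K22} are not affected, because this $\varphi^{-1}$ is not almost semi-multiplicative: $\varphi^{-1}(T)/(\varphi^{-1}(T^2)\varphi^{-1}(1/T))\to\infty$ as $T\to\infty$.
\end{example}

\begin{remark}\label{dim}
Theorem~\ref{t2} is false for $p=n$. Let $n=2$, $\varphi(s)=s$, and $F=|x|^{-2}(\ln|x|)^{-2}t^\lambda$ for large $|x|$, where $\lambda>1$. Then $w=2-1/\ln r$ is a global solution of~\eqref{ode} for small $\eps$. On the other hand, let $y(\tau)$ be the mean of a non-trivial solution of~\eqref{mu} over the circle $|x|=e^\tau$. For large $\tau$, this function is positive and non-decreasing, and $y''\ge\mu\tau^{-2}y^\lambda$ by Jensen's inequality. Convexity makes $y$ unbounded, whereas the Keller--Osserman estimate on $(\tau/2,2\tau)$ makes it bounded. So no non-trivial solution exists.
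\end{remark}

\section{Proof of Theorems~\ref{t1}--\ref{t4}}\label{proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. We use the standard inequality
\begin{equation}\label{cv}
\int_{\rho_1}^{\rho_2}k(w)w'\,dr\le\int_{w(\rho_1)}^{w(\rho_2)}k(t)\,dt,
\end{equation}
valid for non-decreasing $w$ and measurable $k\ge0$. Condition~\eqref{dbl} means that $\varphi(Ks)\ge2\varphi(s)$. By iteration, it gives
\begin{equation}\label{alpha}
\varphi(\tau s)\le2\tau^\alpha\varphi(s)\quad\mbox{for }0\le\tau\le1,\ s\ge0,\qquad\alpha=\frac{1}{\log_2K}.
\end{equation}

The first lemma and its barrier are adapted from~\cite[Lemma~3.3]{K22}. Here the length of an interval is replaced by the measure of its intersection with $E_j$.

\begin{lemma}\label{l1}
Let~\eqref{low} hold, and let $u$ be a solution of~\eqref{ineq}, \eqref{bc}. Suppose that $r_j\le\rho_1<\rho_2\le r_{j+1}$ and $0<t<M(\rho_1)\le M(\rho_2)\le\theta t$. Put $d=\mes (E_j\cap(\rho_1,\rho_2))$. Then, for every $r\in I_j$,
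\begin{equation}\label{grow}
M(\rho_2)-M(\rho_1)\ge\frac d2\,\varphi^{-1}\Big(\frac{d\,q(r,t)}{2\sigma^{n-1}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be equal to the constant $q(r,t)$ on $E_j\cap(\rho_1,\rho_2)$ and to zero elsewhere. Put
$$
U(\rho)=\int_0^\rho\varphi^{-1}\Big(s^{1-n}\int_0^s\xi^{n-1}b(\xi)\,d\xi\Big)ds .
$$
Then $U$ is a non-decreasing $C^1$ function which vanishes on $[0,\rho_1]$. The vector field $A(\nabla U(|x|))$ is locally Lipschitz, and its divergence is $b(|x|)$. Choose $\rho_*\in[\rho_1,\rho_2]$ with $\mes (E_j\cap(\rho_1,\rho_*))=d/2$. Then $\rho_2-\rho_*\ge d/2$, and $\varphi(U')\ge\sigma^{1-n}q(r,t)d/2$ on $(\rho_*,\rho_2)$. So $U(\rho_2)$ is at least the right-hand side of~\eqref{grow}, and it suffices to prove that $M(\rho_2)\ge M(\rho_1)+U(\rho_2)$.

Suppose this is false. Then there are $a\in(t,M(\rho_1))$ and $\rho'\in(\rho_1,\rho_2)$ with $a+U(\rho')>M(\rho_2)$. Take $\gamma\in C_0^\infty(B_{\rho_2})$ with $0\le\gamma\le1$ and $\gamma=1$ on $B_{\rho'}$, and set
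$$
v(x)=a+U(|x|),\qquad\psi=\max\{\gamma u-v,0\}.
$$
Since $\gamma u\in\Wo(\Omega)$ and $v$ is positive and Lipschitz, $\psi\in\Wo(\Omega)\cap L_\infty(\Omega)$. Almost everywhere, $\psi=\max\{u-v,0\}$ in $\Omega\cap B_{\rho'}$ and $\psi=0$ outside $B_{\rho'}$. Moreover, $|\nabla\psi|\le|\nabla u|+C$ and $\varphi(|\nabla u|)\le\varphi(1)+\Phi(|\nabla u|)$. Thus $\psi$ is an admissible test function.

Almost everywhere on $\{\psi>0\}$ we have $t<u\le\theta t$, and so $F(x,u)\ge b(|x|)$ by~\eqref{low}. Testing the inequality for $u$ and the equation for $v$ with $\psi$, we obtain
$$
\int_{\{\psi>0\}}(A(\nabla u)-A(\nabla v))(\nabla u-\nabla v)\,dx\le\int_\Omega(b(|x|)-F(x,u))\psi\,dx\le0 .
$$
By~\eqref{mon}, $\nabla\psi=0$. The extension of $\psi$ by zero lies in $W_1^1(\R^n)$, so $\psi=0$. Hence $u\le a$ almost everywhere in $\Omega\cap B_{\rho_1}$, contrary to $a<M(\rho_1)$.
\end{proof}

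From now on, $\chi(y)=\varphi(\Phi^{-1}(y))$.

\begin{lemma}\label{l2}
Let~\eqref{dbl} hold. Let $Q\ge0$ be non-decreasing on $(0,\infty)$, let $W>0$ be non-decreasing on $[\rho_1,\rho_2]$, and put $T=W(\rho_2)$. Then
$$
\int_{\rho_1}^{\rho_2}\chi(WQ(W))\frac{W'}{W}\,dr\le C_1\chi(TQ(T)),\qquad C_1=2\ln(2K).
$$
\end{lemma}

\begin{proof}
Given $y>0$, let $s=\Phi^{-1}(y)$ and $s_1=\varphi^{-1}(\varphi(s)/2)$. By~\eqref{dbl}, $s_1\ge s/K$, so $\Phi(s_1)\ge y/(2K)$. It follows that $\chi(y/(2K))\le\varphi(s_1)=\chi(y)/2$. Splitting $(0,Y)$ at the points $Y(2K)^{-i}$, we get
$$
\int_0^Y\chi(y)\frac{dy}{y}\le C_1\chi(Y).
$$
By monotonicity and~\eqref{cv}, the integral in the lemma does not exceed $\int_0^T\chi(tQ(T))\,dt/t$. It remains to take $Y=TQ(T)$.
\end{proof}

\begin{lemma}\label{l3}
Let $\R^n\setminus\Omega\subset B_R$, let $b_0>0$, and let $b\ge0$ be measurable and locally bounded on $[R,\infty)$. Put $U=0$ on $[0,R]$ and
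\begin{equation}\label{U}
U(r)=\int_R^r\varphi^{-1}\Big(s^{1-n}\Big(b_0+\int_R^s\xi^{n-1}b(\xi)\,d\xi\Big)\Big)ds,\qquad r>R .
\end{equation}
Suppose that $F$ is Borel, $F(x,0)=0$, and $F(x,U(|x|))\le b(|x|)$ for $|x|>R$. Then $u(x)=U(|x|)$ is a non-trivial solution of~\eqref{ineq}, \eqref{bc}.
\end{lemma}

\begin{proof}
The function $u$ is locally Lipschitz, is positive for $|x|>R$, and vanishes near $\R^n\setminus\Omega$. For a test function $\psi\ge0$ extended by zero, integration by parts over $\{|x|>R\}$ gives
$$
-\int A(\nabla u)\nabla\psi\,dx=\int_{|x|>R}b(|x|)\psi\,dx+b_0R^{1-n}\int_{|x|=R}\psi\,dS .
$$
The right-hand side is at least $\int_\Omega F(x,u)\psi\,dx$.
\end{proof}

The next lemma is a discrete inequality of Hardy type. For $1<p<n$, we fix $\beta>1$ such that $\beta(p-1)<n-1$.

\begin{lemma}\label{l4}
Let $h_k,h_{k+1},\ldots$ be non-negative numbers such that~\eqref{ind} holds for $s=h_i$, $i\ge k$. Put $S_j=\sum_{i=k}^j\sigma^{(i-j)\beta}h_i$. Then, for all $j\ge k$,
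$$
\sum_{i=k}^j\sigma^{(i-j)(n-1)}\varphi(h_i)\le C\varphi(S_j),\qquad
\sum_{i=k}^jr_iS_i\le C\sum_{i=k}^jr_ih_i,
$$
where $C$ depends only on $n$, $p$, $\beta$, $\sigma$, and $K$.
\end{lemma}

\begin{proof}
Taking $\tau=\sigma^{(j-i)\beta}$ in~\eqref{ind}, we have $\varphi(h_i)\le K\sigma^{(j-i)\beta(p-1)}\varphi(S_j)$. The first estimate follows because $\beta(p-1)<n-1$. After a change in the order of summation, the left-hand side of the second estimate is at most $\sum_{i=k}^jr_ih_i\sum_{l=0}^\infty\sigma^{l(1-\beta)}$.
\end{proof}

\begin{lemma}\label{l5}
Let $\varphi^{-1}$ be almost semi-multiplicative. Then~\eqref{K1} implies~\eqref{KO}, \eqref{K2} implies~\eqref{K3}, and~\eqref{K3} implies~\eqref{fnew}.
\end{lemma}

\begin{proof}
Write $\omega=\varphi^{-1}$, so that $\omega(y_1y_2)\le K\omega(y_1)\omega(y_2)$ with $K\ge1$. Put $\ell=t/\Phi^{-1}(tg(t))$. Then $\omega(\ell g(t))=t/\ell$, and therefore
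$$
\omega(g(t))\le K\omega(\ell g(t))\,\omega(1/\ell)=Kt/\eta(\ell).
$$
Since $\eta(\ell/K)\le\eta(\ell)/K$, we obtain $\ell\le K\eta^{-1}(t/\omega(g(t)))$. This proves the first implication.

Now let $f(r)>0$ and $a=\eta^{-1}(\omega(1/f(r)))$. The inequality $\omega(1/r)\le K\omega(a/r)\omega(1/a)$ can be rewritten as $\eta(r/a)\le K\eta(r)/\eta(a)$, which gives the second implication. The third follows from
$$
\frac{\eta(r)}{r\,\omega(1/f(r))}=\frac{1}{\omega(1/r)\,\omega(1/f(r))}\le\frac{K}{\omega(1/(rf(r)))}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We subdivide each $I_j$ according to the levels of $M$, a device also used in~\cite{K15,K22}, and then construct $w$ piece by piece.

Put $\kappa=\theta^{1/2}$ and fix $j$ with $M(r_j)>0$. Let $N\ge1$ be the least integer such that $M(r_{j+1})\le\kappa^NM(r_j)$, and set
$$
a_i=M(r_j)\Big(\frac{M(r_{j+1})}{M(r_j)}\Big)^{i/N},\qquad i=0,\ldots,N .
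$$
Then $a_{i+1}\le\kappa a_i$. If $N\ge2$, we also have $a_{i+1}\ge\kappa^{1/2}a_i$. Let $\rho_0=r_j$, $\rho_N=r_{j+1}$, and
$$
\rho_i=\sup\{\rho\in[r_j,r_{j+1}]:M(\rho)\le a_i\},\qquad0<i<N .
$$
On $(\rho_i,\rho_{i+1})$ we have $a_i\le M\le a_{i+1}$. Put $d_i=\mes (E_j\cap(\rho_i,\rho_{i+1}))$. Applying Lemma~\ref{l1} on compact subintervals of $(\rho_i,\rho_{i+1})$ and passing to the limit, we obtain
\begin{equation}\label{step}
a_{i+1}-a_i\ge\frac{d_i}2\,\varphi^{-1}\Big(\frac{d_iq(r,t)}{2\sigma^{n-1}}\Big)
\quad\mbox{for }r\in I_j,\ \frac{a_{i+1}}\theta\le t<a_i .
\end{equation}

The numbers $\ell_i=d_i\mes I_j/\mes E_j$ add up to $\mes I_j$ and satisfy $d_i\ge\delta\ell_i$. Divide $I_j$ into consecutive intervals of lengths $\ell_0,\ldots,\ell_{N-1}$, closed on the left and open on the right. If $\ell_i>0$, let $w$ go linearly from $a_i/\kappa$ to $a_{i+1}/\kappa$ on the $i$th interval. At the single point $r_j$, set $w(r_j)=a_0/\kappa$. Doing this for all $j$ with $M(r_j)>0$, we get a positive non-decreasing function on a ray, with $w(r_j)=M(r_j)/\kappa$.

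In the interior of the $i$th interval, $a_{i+1}/\theta\le w<a_i$ and $w'=(a_{i+1}-a_i)/(\kappa\ell_i)$. Hence~\eqref{step}, with $t=w(r)$, yields
\begin{equation}\label{A}
\varphi\Big(\frac{2\kappa w'}{\delta}\Big)\ge\frac{\delta\ell_i}{2\sigma^{n-1}}\,q(r,w).
\end{equation}
If $N=1$, then $\ell_0=\mes I_j\ge(1-\sigma^{-1})r$. If $N\ge2$, then
$$
\frac{w'}w\ge\frac{a_{i+1}-a_i}{\ell_ia_{i+1}}\ge\frac{1-\kappa^{-1/2}}{\ell_i}.
$$
In both cases $1/r+w'/w\ge c_0/\ell_i$, where $c_0=\min\{1-\sigma^{-1},1-\kappa^{-1/2}\}$. Multiplying this inequality by~\eqref{A}, we arrive at~\eqref{ode} with $\eps=\min\{\delta/(2\kappa),\,c_0\delta/(2\sigma^{n-1})\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Choose $J\ge1$ so that $w$ is a global solution on $[r_J,\infty)$ and $\R^n\setminus\Omega\subset B_{r_J}$. In this proof, constants may depend on $w$, $\eps$, and $J$, but not on $\mu$, $j$, or $r$. For $j\ge J$, put
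$$
q_j(t)=\inf_{r\in I_j}q(r,t),\qquad H_j(t)=\min\{\varphi^{-1}(r_jq_j(t)),\,\Phi^{-1}(tq_j(t))\}.
$$
Both functions are non-decreasing, and
\begin{gather}
q_j(t)=\varphi(H_j(t))\max\Big\{\frac1{r_j},\frac{H_j(t)}t\Big\},\label{H1}\\
\varphi(H_j(t))=\min\{r_jq_j(t),\,\chi(tq_j(t))\}.\label{H2}
\end{gather}

\emph{Step 1.} We claim that
\begin{equation}\label{speed}
w'\ge cH_j(w)\quad\mbox{a.e. on }I_j .
\end{equation}
Suppose that~\eqref{ode} holds at a point where $q_j(w)>0$ and $w'=\tau\eps H_j(w)$ with $\tau<1$. By~\eqref{alpha} and~\eqref{H1}, the left-hand side of~\eqref{ode} is at most $4\tau^\alpha q_j(w)$. Hence $4\tau^\alpha\ge\eps$, and~\eqref{speed} follows.

\emph{Step 2.} We follow $w$ at half speed on each $I_j$. The unused half of its increment will absorb the effect of $I_j$ on all later intervals. Define
$$
W(r)=w\Big(\frac{r_j+r}2\Big)\quad\mbox{for }r\in I_j,\qquad
h_j=H_j\Big(w\Big(\frac{r_j+r_{j+1}}2\Big)\Big),\qquad j\ge J,
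$$
and put $h_{J-1}=1$. The function $W$ is non-decreasing, $W\le w$, and
\begin{equation}\label{speedW}
W'\ge cH_j(W)\quad\mbox{a.e. on }I_j .
\end{equation}
Integrating~\eqref{speed} over the right half of $I_j$, we get $r_jh_j\le C(w(r_{j+1})-w(r_j))$. Consequently,
\begin{equation}\label{sumh}
\sum_{i=J-1}^{j-1}r_ih_i\le Cw(r_j)\le CW(r)\quad\mbox{for }r\in I_j .
\end{equation}

\emph{Step 3.} Put $b(r)=q_j(W(r))$ for $r\in I_j$. We show that
\begin{equation}\label{flux}
\int_{r_j}^rb\,d\rho\le C\varphi(H_j(W(r)))\le C\varphi(h_j)\quad\mbox{for }r\in I_j .
\end{equation}
Let $T=W(r)$. By monotonicity, the integral is at most $(\sigma-1)r_jq_j(T)$. On the other hand, \eqref{H1}, \eqref{H2}, and~\eqref{speedW} give
$$
b\le\chi(Wq_j(W))\Big(\frac1{r_j}+C\frac{W'}W\Big)\quad\mbox{a.e. on }I_j .
$$
By Lemma~\ref{l2}, the integral is therefore also at most $C\chi(Tq_j(T))$. These two bounds and~\eqref{H2} prove the first inequality in~\eqref{flux}. The second follows from the monotonicity of $H_j$ and $w$.

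\emph{Step 4.} Define $U$ by~\eqref{U} with $R=r_J$, $b_0=\mu$, and $\mu b$ in place of $b$. Let $S_j$ be as in Lemma~\ref{l4}, with $k=J-1$. For $r\in I_j$, estimate~\eqref{flux} and Lemma~\ref{l4} give
\begin{align*}
\varphi(U'(r))&\le C\mu\Big(\varphi(H_j(W(r)))+\sum_{i=J-1}^{j-1}\sigma^{(i-j+1)(n-1)}\varphi(h_i)\Big)\\
&\le C_2\mu\,\varphi\big(H_j(W(r))+S_{j-1}\big).
\end{align*}
Here the term with $i=J-1$ accounts for $b_0$. Let $KC_2\mu\le1$. Using~\eqref{ind} with $\tau=(KC_2\mu)^{-1/(p-1)}$, and then~\eqref{speedW}, we obtain
$$
U'\le C\mu^{1/(p-1)}(W'+S_{j-1})\quad\mbox{a.e. on }I_j .
$$
Integration, the second estimate of Lemma~\ref{l4}, and~\eqref{sumh} now yield
$$
U(r)\le C\mu^{1/(p-1)}\Big(W(r)+\sum_{i=J-1}^{j-1}r_iS_i\Big)\le C\mu^{1/(p-1)}W(r),\qquad r\in I_j .
$$
Thus $U\le W\le w$ on $[r_J,\infty)$ for all small $\mu$. By~\eqref{up}, $\mu F(x,U(|x|))\le\mu b(|x|)$ for $|x|>r_J$. Lemma~\ref{l3}, applied to $\mu F$, gives the required solution.
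\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Put $\kappa=\theta^{1/2}$, $f_j=\esssup_{I_j}f$, and $\tilde g(t)=\sup_{[t/\kappa,t]}g$. Condition~\eqref{low} remains true with $\kappa$ in place of $\theta$ and with $q(r,t)=f_j\tilde g(t)$ for $r\in I_j$. Suppose that there is a non-trivial solution. By Theorem~\ref{t1}, inequality~\eqref{ode} with this $q$ has a global solution $w$.

Let $z(t)=\Phi_2^{-1}(tg(t))$ and $\tilde z(t)=\Phi_2^{-1}(t\tilde g(t))$. Since $z\le\tilde z(t)$ on $[t/\kappa,t]$, the first condition in~\eqref{two} gives
$$
\frac{(1-\kappa^{-1})t}{\tilde z(t)}\le\int_{t/\kappa}^t\frac{ds}{z(s)}\to0\quad\mbox{as }t\to\infty .
$$
Therefore
\begin{equation}\label{zz}
\frac{\tilde z(t)}t\to\infty,\qquad\tilde g(t)=\varphi_2(\tilde z(t))\frac{\tilde z(t)}t\to\infty\quad\mbox{as }t\to\infty .
\end{equation}
For $r\in I_j$, set $h(r)=\min\{\varphi_1^{-1}(r_{j+1}f_j),\,1/r_j\}$. The second condition in~\eqref{two} implies that $\sum_jr_j\varphi_1^{-1}(r_{j+1}f_j)=\infty$. A divergent series of non-negative terms still diverges when its terms are truncated at $1$. Hence
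\begin{equation}\label{hh}
\int_{r_0}^\infty h\,dr=\infty .
\end{equation}

Consider a point $r\in I_j$ at which $h>0$ and~\eqref{ode} holds, and write $w'=\eps hy$. Since $h\le1/r_j\le1$, inequality~\eqref{ode} gives
$$
\eps r_jf_j\tilde g(w)\le\varphi(hy)(1+y/w).
$$
If $y\ge1$, then $\varphi(hy)\le K\sigma r_jf_j\varphi_2(y)$ by~\eqref{split}. If $y<1$, then~\eqref{alpha} and~\eqref{split} give $\varphi(hy)\le2y^\alpha\varphi(h)\le2K\sigma\varphi_2(1)r_jf_jy^\alpha$. So there is a constant $C_0\ge1$ such that
\begin{equation}\label{yy}
\tilde g(w)\le
\begin{cases}
C_0\varphi_2(y)(1+y/w),&y\ge1,\\
C_0y^\alpha(1+1/w),&y<1 .
\end{cases}
\end{equation}

If $w$ is bounded, its values lie in a compact subset of $(0,\infty)$, and~\eqref{yy} gives $y\ge c$. Then $w'\ge ch$ almost everywhere, which contradicts~\eqref{hh}.

Suppose now that $w\to\infty$. By~\eqref{zz} and~\eqref{yy}, for large $r$ we have $y\ge1$ and $\tilde z(w)>2C_0w$. If $y\le\tilde z(w)/(2C_0)$ at such a point, then
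$$
\tilde g(w)\le\varphi_2(\tilde z(w))\Big(C_0+\frac{\tilde z(w)}{2w}\Big)<\varphi_2(\tilde z(w))\frac{\tilde z(w)}w=\tilde g(w),
$$
which is impossible. Hence $w'\ge chz(w)$ almost everywhere on some ray $[R,\infty)$. By~\eqref{cv},
$$
c\int_R^\infty h\,dr\le\int_{w(R)}^\infty\frac{dt}{z(t)}<\infty,
$$
and this again contradicts~\eqref{hh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Almost semi-multiplicativity of $\varphi^{-1}$, with a constant $K\ge1$, implies~\eqref{dbl} with another constant. It also gives
$$
\varphi^{-1}\big(\varphi(1/s_1)\varphi(s_1s_2)\big)\le Ks_2 .
$$
So~\eqref{split} holds with $\varphi_1(s)=1/\varphi(1/s)$ and $\varphi_2(s)=\varphi(Ks)$. For this choice, $\varphi_1^{-1}(y)=1/\varphi^{-1}(1/y)$ and $\Phi_2^{-1}\ge\Phi^{-1}/K$. Thus~\eqref{KO} and~\eqref{fnew} imply~\eqref{two}, and Theorem~\ref{t3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
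Under~\eqref{sub}, the sufficiency of~\eqref{KO} and~\eqref{W} is Theorem~\ref{t3} with $\varphi_1=\varphi_2=\varphi$ and with $cg$ in place of $g$. It remains to construct a non-trivial solution when one of the two conditions fails. Put $f_j=\inf_{I_j}f$, and let $\bar f=f_j$ on $I_j$. By~\eqref{up}, $F(x,t)\le\bar f(|x|)g(t)$ for $|x|\ge r_0$. Take $R=r_J$, where $J\ge1$ and $\R^n\setminus\Omega\subset B_R$.

First let~\eqref{KO} fail. The function $z(t)=\Phi^{-1}(tg(t))$ is positive and increasing. Put $L=1+2C_1\bar f$, where $C_1$ is the constant of Lemma~\ref{l2}. The relation
$$
\int_1^{W(r)}\frac{dt}{z(t)}=\int_R^rL\,d\rho
$$
defines an increasing locally Lipschitz function $W$ on the whole ray $[R,\infty)$, and $W'=Lz(W)$ almost everywhere. Let $b=\bar fg(W)$. Since $g(t)=\varphi(z(t))z(t)/t$ and $\varphi(z(t))=\chi(tg(t))$, we have
$$
b\le\frac{1}{2C_1}\,\chi(Wg(W))\frac{W'}W\quad\mbox{a.e.}
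$$
By Lemma~\ref{l2}, $\int_R^rb\,d\rho\le\varphi(z(W(r)))/2$. Define $U$ by~\eqref{U} with $b_0=R^{n-1}\varphi(z(1))/2$. Then $\varphi(U')\le\varphi(z(W))$, so $U'\le z(W)\le W'$ and $U\le W$. Hence $F(x,U(|x|))\le b(|x|)$ for $|x|>R$, and Lemma~\ref{l3} gives a non-trivial solution.

Now let~\eqref{W} fail. Then $\sum_jr_j\varphi^{-1}(r_jf_j)<\infty$. Put $h_j=\varphi^{-1}(r_jf_j)$ for $j\ge J$ and $h_{J-1}=1/(Jr_{J-1})$. If $J$ is large, all these numbers are at most $1$, so Lemma~\ref{l4} applies with $k=J-1$. Define $U$ by~\eqref{U} with $b=g(1)\bar f$ and $b_0=r_{J-1}^{n-1}\varphi(h_{J-1})$. On $I_j$ we have
$$
\varphi(U')\le C\sum_{i=J-1}^j\sigma^{(i-j)(n-1)}\varphi(h_i)\le C\varphi(S_j),
$$
with constants independent of $J$. By~\eqref{dbl}, $U'\le CS_j$ on $I_j$. The second estimate of Lemma~\ref{l4} then gives
$$
\sup U\le C\Big(\frac1J+\sum_{j\ge J}r_jh_j\Big)\le1
$$
for large $J$. Thus $F(x,U(|x|))\le b(|x|)$ for $|x|>R$, and Lemma~\ref{l3} gives a bounded non-trivial solution.
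\end{proof}

\begin{thebibliography}{99}

\bibitem{BMPR}
B.~Bianchini, L.~Mari, P.~Pucci, M.~Rigoli, On the interplay among maximum principles, compact support principles and Keller--Osserman conditions on manifolds, arXiv:1801.02102.

\bibitem{FPR}
R.~Filippucci, P.~Pucci, M.~Rigoli, Non-existence of entire solutions of degenerate elliptic inequalities with weights, Arch. Ration. Mech. Anal. 188 (2008), 155--179.

\bibitem{Keller}
J.~B.~Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{K07}
A.~A.~Kon'kov, The behaviour of solutions of elliptic inequalities that are non-linear with respect to the highest derivatives, Izv. Math. 71 (2007), 15--51.

\bibitem{K15}
A.~A.~Kon'kov, On properties of solutions of quasilinear second-order elliptic inequalities, Nonlinear Anal. 123--124 (2015), 89--114.

\bibitem{K22}
A.~A.~Kon'kov, On blow-up conditions for solutions of differential inequalities with $\varphi$-Laplacian, arXiv:2212.13493.

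\bibitem{MRS}
L.~Mari, M.~Rigoli, A.~G.~Setti, Keller--Osserman conditions for diffusion-type operators on Riemannian manifolds, J. Funct. Anal. 258 (2010), 665--712.

\bibitem{NU1}
Y.~Naito, H.~Usami, Entire solutions of the inequality $\operatorname{div}(A(|Du|)Du)\ge f(u)$, Math. Z. 225 (1997), 167--175.

\bibitem{NU2}
Y.~Naito, H.~Usami, Nonexistence results of positive entire solutions for quasilinear elliptic inequalities, Canad. Math. Bull. 40 (1997), 244--253.

\bibitem{Osserman}
R.~Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{SZS}
C.~A.~Santos, J.~Zhou, J.~A.~Santos, Necessary and sufficient conditions for existence of blow-up solutions for elliptic problems in Orlicz--Sobolev spaces, arXiv:1601.01267.

\end{thebibliography}

\end{document}
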